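\documentclass{LMCS}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pf}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Seq}{\mathbb{S}}
\newcommand{\Cnt}{\mathsf{C}}
\newcommand{\Uno}{\mathsf{U}}
\newcommand{\Tail}{\mathsf{T}}
\newcommand{\HC}{\mathrm{HC}}

\begin{document}

\title[Constructing toposes without free algebras]{Constructing toposes without free algebras from iterative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every topos with natural numbers has W-types, but it is a delicate matter which equations can be imposed on them without choice. Swan introduced W-types with reductions, whose equations only collapse a tree to one of its immediate subtrees. He constructed them from a weak choice principle and left open whether any choice is needed. We show that it is: there is a topos with natural numbers in which a W-type with reductions does not exist. The same type is missing from the free topos, and the algebraic small object argument for monomorphisms is not valid in topos logic. The obstruction is a family of hereditarily countable iterative sets which can be coded in every candidate algebra, but which in a suitable symmetric model cannot be coded in any $V_\alpha$ with $\alpha$ countable. This family also yields a well-pointed topos that lacks the hereditarily countable sets, the unordered countably branching trees, and the initial model of a simple equational theory. Blass's counterexample for equational theories used a proper class of strongly compact cardinals, whereas these toposes are constructed in ZFC. Under Blass's hypothesis we show that the intuitionistic set theory IZF does not prove the existence of W-types with reductions either.
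\end{abstract}

\maketitle

\section{Introduction}

Inductive types with equations appear as free algebras, as quotient and higher inductive types, and as the output of the small object argument. The obvious way to build one is to form a type of well-founded trees and divide by the equations. The trees exist in every topos with natural numbers \cite{Bl}. The difficulty lies in the quotient: to apply a constructor to a family of equivalence classes, one seems to need a tree in each class. The axiom of choice provides these trees \cite{Ro}, and in the presence of universes the weak choice principle WISC is enough \cite{FPS}. Some such assumption is necessary in general. Blass \cite{Bl} found an equational theory that has no initial model in Gitik's model of ZF \cite{Gi}, and Lumsdaine and Shulman \cite{LS} turned it into a higher inductive type. This does not settle the matter for the milder equations met in practice. Among the mildest are those of Swan's \emph{W-types with reductions} \cite{Sw1}, where a tree is identified with one of its immediate subtrees whenever a given proposition holds. They underlie his internal small object argument and the construction of higher inductive types in cubical models \cite{SU}. Swan proved that they exist under WISC, and without any choice if the propositions are decidable, or locally decidable in a presheaf category. In particular no Boolean counterexample is possible. Whether they exist in every topos with natural numbers was left open.

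We answer this question negatively (Theorem \ref{main}). The counterexample has two constants and one constructor for each proposition, and it has no initial algebra in the free topos either (Corollary \ref{free}). Section \ref{sec_alg} describes it, and Section \ref{sec_pairs} introduces certain families of two-element sets which can be coded in any algebra that is sufficiently free. In Section \ref{sec_sheaves} we show that reductions in sheaves over a countable space imitate the identification of sequences that differ in finitely many places. In Section \ref{sec_model} we construct a model of ZF with a family of pairs that cannot be coded in any $V_\alpha$, $\alpha<\omega_1$. This gives the main theorem. It also gives a well-pointed topos without hereditarily countable sets, without the unordered trees of Altenkirch and Kaposi \cite{AK}, and without an initial model for a theory with one operation of countable arity (Theorem \ref{boolean}). No large cardinals are used. As far as we know, every earlier example of a topos with natural numbers that lacks a free algebra for an equational theory depended on them.

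One step of the method resembles the use that Palmgren and Wilander \cite{PW} make of Aczel's iterative sets \cite{Ac}. There a set is presented by a well-founded tree, equality is bisimulation, and maps defined by recursion on sets do not depend on how the sets or their equalities are presented. They use this to obtain a large and well-behaved family of setoids. We use a similar independence to map iterative sets into an arbitrary algebra without choosing presentations, and then arrange that the family is too large to fit. Jech \cite{Je1} proved in ZF that the hereditarily countable sets form a set, and Swan \cite{Sw2} extended this to a class of quotient inductive types which includes unordered trees. Theorem \ref{boolean} shows that these results cannot be proved in topos logic. Our symmetric model flips Cohen bits as in Feferman \cite{Fe}. Models in which higher and higher ranks are needed to code a set go back to Monro \cite{Mo}, and are used for iterated classification invariants by Shani \cite{Sh}. For IZF we follow Blass in using Gitik's model, but we need a finer property of it than he does (Section \ref{sec_izf}). Section \ref{sec_appl} contains applications and the limits of the results.

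\section{Algebras} \label{sec_alg}

A \emph{topos} will always mean an elementary topos with a natural numbers object $\N$. In this section we argue in its internal language. For sequences $b$ and $b'$ write $b=^*b'$ if there is an $m$ such that $b_i=b'_i$ for all $i\ge m$. We consider three endofunctors:
\begin{align*}
\Cnt(Z) &= 1+\{Y\subseteq Z : Y \text{ is the image of a map } \N\to Z\},\\
\Uno(Z) &= 1+Z^\N/\mathrm{Sym}(\N),\\
\Tail(Z) &= 2+Z^\N/{=^*}.
\end{align*}
An initial algebra for $\Cnt$ is an object of \emph{hereditarily countable sets}, and one for $\Uno$ is an object of \emph{unordered trees}. A $\Tail$-algebra is a model of the equational theory with two constants, one operation $Z^\N\to Z$, and for each $j\in\N$ an equation saying that the operation does not depend on its $j$th argument. By Lambek's lemma, the structure map of an initial algebra for any of these functors is an isomorphism.

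We need only the non-indexed case of Swan's definition. A \emph{polynomial with reductions} consists of an object $Y$ of constructors, an arity $X_y$ and a proposition $R_y$ for each $y\in Y$, and an element $k_y\in X_y$ for each $y$ such that $R_y$ holds. An \emph{algebra} is an object $Z$ with an element $\sup(y,b)\in Z$ for each $y\in Y$ and $b:X_y\to Z$, subject to
$$R_y \Longrightarrow \sup(y,b)=b(k_y).$$
Homomorphisms preserve $\sup$. A \emph{W-type with reductions} is an initial algebra.

A proposition $p\in\Omega$ is identified with the subsingleton $\{* : p\}$. Thus $Z^p$ is the object of partial elements of $Z$ with domain $p$. When $p$ holds, we identify $x\in Z^p$ with its value.

\begin{exa} \label{extalg}
Take $Y=2+\Omega$. The two constructors in $2$ have empty arity and no reduction. The constructor $p\in\Omega$ has arity $p+p$, and reduces to its left argument when $p$ holds. An algebra for this polynomial is an object $Z$ with elements $0,1\in Z$ and an operation
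$$e(p,x,y)\in Z \qquad (p\in\Omega,\ x,y\in Z^p)$$
such that $p$ implies $e(p,x,y)=x$. We call it an \emph{extension algebra}.
\end{exa}

So $e(p,x,y)$ extends the partial element $x$ to a total one, and may use the parameter $y$ in doing so. Call an extension algebra \emph{separated} if the following hold for all $p\in\Omega$ and $x,x',y,y'\in Z^p$.
\begin{enumerate}[label=(S\arabic*)]
\item $\lnot(0=1)$.
\item $e(p,x,y)=0 \Longrightarrow p$.
\item $e(p,x,y)=e(p,x',y') \Longrightarrow p\lor y=y'$.
\end{enumerate}
The next result replaces Lambek's lemma. Its proof is valid in every topos, and also in IZF.

\begin{prop} \label{separated}
An initial extension algebra is separated.
\end{prop}
\begin{proof}
Let $W$ be initial. The object $\Omega$ is an extension algebra with $0=\bot$, $1=\top$ and $e(p,x,y)=(p\land x)$. The homomorphism $W\to\Omega$ gives (S1).

Let $\widetilde W=(\Sigma p\in\Omega)W^p$, let $B=\{(p,y)\in\widetilde W : p\}$, and put
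$$Q=\{S\subseteq \widetilde W : B\subseteq S\}.$$
Give $W\times Q$ the constants $(0,B)$ and $(1,B)$. For $x=(x_1,x_2)$ and $y=(y_1,y_2)$ in $(W\times Q)^p$ define
$$e(p,x,y)=\Bigl(e(p,x_1,y_1),\ B\cup\{z\in\widetilde W : p\land z\in x_2\}\cup\{(p,y_1)\}\Bigr).$$
If $p$ holds, then $(p,y_1)\in B\subseteq x_2$, so the right hand side is $x$. Hence $W\times Q$ is an extension algebra. The first projection is a homomorphism, so by initiality the homomorphism $W\to W\times Q$ has the form $(\mathrm{id},h)$. It follows that $h(0)=B$, and that for $x,y\in W^p$
$$h(e(p,x,y))=B\cup\{z : p\land z\in h(x)\}\cup\{(p,y)\}.$$
This set contains $(p,y)$. If $e(p,x,y)=0$, we get $(p,y)\in B$, so $p$ holds. If $e(p,x,y)=e(p,x',y')$, then $(p,y)$ belongs to one of the three sets whose union is $h(e(p,x',y'))$. In the first two cases $p$ holds, and in the third $y=y'$.
\end{proof}

\section{Families of pairs} \label{sec_pairs}

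In this section and the next we work in ZF. Let $\Seq$ be the set of finite sequences of natural numbers, and write $si$ for the sequence $s$ followed by $i$. A \emph{tail system} consists of sets $Z_s$, distinct elements $0_s,1_s\in Z_s$, and maps
$$c_s:\prod_{i\in\N}Z_{si}\to Z_s,$$
all given as families indexed by $s\in\Seq$, such that
\begin{enumerate}[label=(T\arabic*)]
\item $c_s(b)=c_s(b')$ if and only if $b=^*b'$,
\item $c_s(b)\ne 0_s$ for all $b$.
\end{enumerate}

\begin{exa} \label{consttail}
An injection $\Tail(Z)\to Z$ gives a tail system with $Z_s=Z$ for all $s$.
\end{exa}

A \emph{forest} is a set of pairs $v=(a,s)$ with $s\in\Seq$, called \emph{nodes}, together with an ordinal \emph{height} $|v|$ for each node. Nodes of height $0$ are \emph{leaves}. For every other node $v=(a,s)$ we require that the \emph{children} $vi=(a,si)$, $i\in\N$, are nodes of smaller height. A \emph{family of pairs} over a forest assigns to each node $v$ a two-element set $P_v$, subject to (P1)--(P3) below.
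\begin{enumerate}[label=(P\arabic*)]
\item If $v$ is a leaf, then $P_v=\{0,1\}$.
\item If $v$ is not a leaf, then both elements of $P_v$ are nonempty subsets of $\prod_i P_{vi}$.
\item If $v$ is not a leaf, $b\in u\in P_v$ and $b'\in u'\in P_v$, then $b=^*b'$ if and only if $u=u'$.
\end{enumerate}
One may think of $u\in P_v$ as an iterative set, of $b\in u$ as a presentation of it in terms of earlier sets, and of $=^*$ as one step of a bisimulation. No choice of presentations is part of the data. We say that the family is \emph{coded in} a set $Z$ if there is a family of injections $\iota_v:P_v\to Z$, indexed by the nodes.

\begin{lem} \label{codetail}
If $(Z_s)$ is a tail system, then every family of pairs is coded in $\bigcup_s Z_s$.
\end{lem}
\begin{proof}
By recursion on the height of $v=(a,s)$ we define an injection $\iota_v:P_v\to Z_s$. For a leaf let $\iota_v(0)=0_s$ and $\iota_v(1)=1_s$. Otherwise let
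$$\iota_v(u)=c_s\bigl((\iota_{vi}(b_i))_{i\in\N}\bigr), \qquad \text{where } b\in u.$$
By (P3) and (T1) the value is independent of $b$, so no choice is involved. Suppose $\iota_v(u)=\iota_v(u')$, and take $b\in u$ and $b'\in u'$. By (T1) we have $\iota_{vi}(b_i)=\iota_{vi}(b'_i)$ for almost all $i$. The $\iota_{vi}$ are injective, so $b=^*b'$, and $u=u'$ by (P3).
\end{proof}

We identify $\Cnt(Z)$ with the set of countable subsets of $Z$, the empty set included. Let $\HC$ be the class of sets $x$ such that $x$ and all members of its transitive closure are countable.

\begin{lem} \label{codehc}
If there is an injection $\Cnt(Z)\to Z$ or an injection $\Uno(Z)\to Z$, then there is an injection $\HC\to Z$.
\end{lem}
\begin{proof}
Given an injection $\sigma:\Cnt(Z)\to Z$, define $\iota(x)=\sigma(\{\iota(y):y\in x\})$ by $\in$-recursion on $x\in\HC$. If $\iota(x)=\iota(x')$, then $x$ and $x'$ have the same image under $\iota$. Hence $\iota$ is injective, by $\in$-induction.

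For the second case it suffices to give an injection $\Cnt(Z)\to\Uno(Z)$. A nonempty countable set has an enumeration in which each element occurs infinitely often. Any two such enumerations differ by a permutation of $\N$, namely the one matching the $j$th occurrences of each element. So the set determines an element of $Z^\N/\mathrm{Sym}(\N)$, from which it can be recovered.
\end{proof}

\section{From sheaves to tail systems} \label{sec_sheaves}

A reduction cannot identify two different unreduced trees directly. In a sheaf topos, however, two sections are equal as soon as they are locally equal. We use this to obtain (T1).

\subsection{A space of sequences}

For $s\in\Seq$ let the \emph{cone} $C_s$ be the set of sequences that extend $s$, including $s$ itself. Put
$$C_{s,m}=\{s\}\cup\bigcup_{i\ge m}C_{si}, \qquad C_s^-=C_s\setminus\{s\}.$$
Call $U\subseteq\Seq$ \emph{open} if for each $s\in U$ there is an $m$ with $C_{s,m}\subseteq U$. This is a topology in which all the sets $C_s$, $C_{s,m}$ and $C_s^-$ are open. The set $C_s^-$ is the disjoint union of the cones $C_{si}$. Every nonempty open set contains a cone, and every cone is homeomorphic to $\Seq$.

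\subsection{Construction of a tail system}

Let $W$ be a separated extension algebra in the topos of sheaves on $\Seq$. Put $Z_s=W(C_s)$, and let $0_s$ and $1_s$ be the restrictions of the two constants. They are distinct by (S1).

The open set $C_s^-$ is a section $p_s$ of $\Omega$ over $C_s$. A section of $W^{p_s}$ over an open set $U\subseteq C_s$ is the same as a section of $W$ over $U\cap C_s^-$. In particular the sections of $W^{p_s}$ over $C_s$ are the elements of
$$W(C_s^-)=\prod_{i\in\N}Z_{si}.$$
For such an element $b$ define
$$c_s(b)=e(p_s,0,b)\in W(C_s),$$
where $0$ stands for the restriction of the constant to $C_s^-$.

If $c_s(b)=0_s$, then $p_s$ holds on all of $C_s$ by (S2). This is impossible, since $s\notin C_s^-$. So (T2) holds.

Suppose that $b_i=b'_i$ for all $i\ge m$. Then $b$ and $b'$ have the same restriction to $C_{s,m}$ as sections of $W^{p_s}$, so $c_s(b)$ and $c_s(b')$ agree on $C_{s,m}$. On $C_s^-$ the proposition $p_s$ holds, and both sections reduce to $0$. These two open sets cover $C_s$, so $c_s(b)=c_s(b')$.

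Conversely suppose that $c_s(b)=c_s(b')$. Let $U$ be the largest open subset of $C_s$ on which $b$ and $b'$ agree as sections of $W^{p_s}$. By (S3) we have $C_s=C_s^-\cup U$. Hence $s\in U$, and so $C_{s,m}\subseteq U$ for some $m$. Then $b_i=b'_i$ for all $i\ge m$. This verifies (T1), and we have proved:

\begin{prop} \label{sheaftail}
If $W$ is a separated extension algebra in sheaves on $\Seq$, then the sets $W(C_s)$ carry a tail system. \qed
\end{prop}

\section{Iterative sets in a symmetric model} \label{sec_model}

Let $V_0$ be a countable transitive model of ZFC. Only finitely many axioms will be used, so by the reflection principle the existence of the toposes of Section \ref{sec_toposes} is a theorem of ZFC. The forest, the group and the names below are all formed in $V_0$, and $\omega_1$ is that of $V_0$.

\subsection{A group of labellings}

For each countable ordinal $\beta>0$ fix a nondecreasing sequence of ordinals $\beta[i]<\beta$ with $\sup_i(\beta[i]+1)=\beta$. Our forest has a \emph{root} $(\beta,\langle\rangle)$ of height $\beta$ for every $\beta<\omega_1$. Each node $v$ of positive height has children $vi$ of height $|v|[i]$, and there are no other nodes. The nodes $(\beta,s)$ form the \emph{component} $\beta$. The \emph{descendants} of a node are the node itself, its children, their children, and so on.

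Let $G$ be the set of functions $g$ from nodes to $\mathbb{Z}/2$ such that, for every node $v$ that is not a leaf,
\begin{equation} \label{continuity}
g(vi)=g(v) \quad\text{for all but finitely many } i.
\end{equation}
It is an abelian group under pointwise addition. For a finite set $E$ of nodes, let $K_E$ be the subgroup of those $g$ that vanish at the members of $E$ and at all their children. If $G$ acts on a set, a \emph{support} of an element $x$ is a finite set $E$ such that $K_E$ fixes $x$. Since $G$ is abelian, $x$ and $gx$ have the same supports. We say that $E$ has \emph{height at most} $\alpha$ if all its members do.

For $g\in G$ and a finite set $D$ of nodes, let $g_D$ agree with $g$ on the descendants of members of $D$, and vanish elsewhere. Then $g_D\in G$. Indeed, if $v$ is such a descendant, so are its children, and (\ref{continuity}) is inherited from $g$. If $v$ is not, then a child of $v$ can only be such a descendant by belonging to $D$, so $g_D$ vanishes at $v$ and at almost all its children. Note also that
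\begin{equation} \label{cut}
g+g_D\in K_D.
\end{equation}

\begin{lem} \label{support}
Let $G$ act on a set $Y$, and suppose that every element of $Y$ has a support of height at most $\alpha$. If a subset $y\subseteq Y$ has a support, then it has one of height at most $\alpha+1$.
\end{lem}
\begin{proof}
Let $E$ be a support of $y$, and put
$$E'=\{v\in E : |v|\le\alpha+1\}\cup\{vi : v\in E,\ |v|>\alpha+1,\ |vi|\le\alpha\}.$$
If $|v|>\alpha+1$, then $|vi|>\alpha$ for almost all $i$. So $E'$ is finite, and it has height at most $\alpha+1$.

Let $g\in K_{E'}$ and $x\in y$. Take a support $D$ of $x$ of height at most $\alpha$. By (\ref{cut}) we have $gx=g_Dx$. We claim that $g_D\in K_E$. The function $g_D$ vanishes wherever $g$ does, and also at all nodes of height greater than $\alpha$. Let $v\in E$. If $|v|\le\alpha+1$, then $g$ vanishes at $v$ and its children. Otherwise $v$ has height greater than $\alpha$, and each of its children either has height greater than $\alpha$ or belongs to $E'$. This proves the claim.

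Hence $gx=g_Dx\in g_Dy=y$. Thus $gy\subseteq y$, and $gy=y$ because $g$ is its own inverse.
\end{proof}

\subsection{Names of bounded height}

Let $\Pf$ be the set of finite partial functions from leaves to $\mathbb{Z}/2$, ordered by reverse inclusion. The group $G$ acts on $\Pf$ by $(gq)(v)=q(v)+g(v)$, and hence on names. The domain of a condition is a support of it, of height $0$.

The subgroups $K_E$ generate a normal filter. Fix a filter $H\subseteq\Pf$ generic over $V_0$, and let $\M$ be the symmetric extension. It consists of the values $\tau^H$ of the names $\tau$ that hereditarily have supports. We use two standard facts \cite[Chapter 15]{Je2}. First, $\M$ is a transitive model of ZF with $V_0\subseteq\M\subseteq V_0[H]$. Second, $q\Vdash\varphi(\tau_1,\dots,\tau_n)$ if and only if $gq\Vdash\varphi(g\tau_1,\dots,g\tau_n)$. Since $\Pf$ has the countable chain condition, $\omega_1$ is still the first uncountable ordinal of $\M$, and is regular there.

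Define sets of names $\Nm_\alpha$, for $\alpha<\omega_1$, as follows. Let $\Nm_0$ be empty, and take unions at limits. Let $\Nm_{\alpha+1}$ consist of the subsets of $\Nm_\alpha\times\Pf$ that have a support of height at most $\alpha+1$. Each $\Nm_\alpha$ is closed under the action of $G$, and each of its members has a support of height at most $\alpha$.

\begin{lem} \label{names}
For $\alpha<\omega_1$, every element of $V_\alpha^\M$ is the value of a name in $\Nm_\alpha$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. Only the successor step needs an argument. Let $y\in\M$ be a subset of $V_\alpha^\M$, and let $\dot y$ be a name for it with a support $E$. Put
$$\tau=\{(\sigma,q)\in\Nm_\alpha\times\Pf : q\Vdash\sigma\in\dot y\}.$$
By the induction hypothesis $\tau^H=y$. By the symmetry of forcing, $E$ is a support of $\tau$. Lemma \ref{support}, applied to $Y=\Nm_\alpha\times\Pf$, gives $\tau\in\Nm_{\alpha+1}$.
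\end{proof}

\subsection{A family that cannot be coded}

For a set $X$ of names let $X^\bullet=\{(\tau,\emptyset):\tau\in X\}$ be the name for the set of their values. Names for ordered pairs and for sequences are formed from this operation in the usual way, and are marked in the same way. These operations commute with the action of $G$.

We define names $\dot u_v^\varepsilon$, for $\varepsilon\in\mathbb{Z}/2$, by recursion on the height of $v$. For a leaf put
$$\dot u_v^\varepsilon=\bigl\{\bigl(\emptyset,\{(v,1+\varepsilon)\}\bigr)\bigr\}.$$
Its value is $0$ or $1$, namely the sum modulo $2$ of $\varepsilon$ and the generic bit at $v$. For any other node, and $f:\N\to\mathbb{Z}/2$, put
$$\dot b_v^f=\bigl\langle\dot u_{vi}^{f(i)} : i\in\N\bigr\rangle^\bullet, \qquad
\dot u_v^\varepsilon=\bigl\{\dot b_v^f : f(i)=\varepsilon\text{ for almost all }i\bigr\}^\bullet.$$
We claim that
\begin{equation} \label{action}
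g\dot u_v^\varepsilon=\dot u_v^{\varepsilon+g(v)} \qquad (g\in G).
\end{equation}
For a leaf this is immediate. For any other node the induction hypothesis gives $g\dot b_v^f=\dot b_v^{f'}$, where $f'(i)=f(i)+g(vi)$, and (\ref{action}) follows by (\ref{continuity}).

It follows that $\{v\}$ is a support of $\dot u_v^\varepsilon$ and of every $\dot b_v^f$. So their values $u_v^\varepsilon$ and $b_v^f$ belong to $\M$. The eventually constant functions $f$ can be enumerated in $V_0$, and this gives a name with support $\{v\}$ for an enumeration of $u_v^\varepsilon$. By induction on height, $u_v^\varepsilon$ is hereditarily countable in $\M$.

Let $P_v=\{u_v^0,u_v^1\}$. By (\ref{action}) the name $\{\dot u_v^0,\dot u_v^1\}^\bullet$ is fixed by all of $G$. Hence the function $v\mapsto P_v$ belongs to $\M$. We have $u_v^0\ne u_v^1$ by induction on height: if this holds at the children of $v$, then $b_v^f=^*b_v^{f'}$ if and only if $f=^*f'$. The same observation gives (P3). Thus, in $\M$, $(P_v)$ is a family of pairs and $P_v\subseteq\HC$ for every $v$.

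\begin{lem} \label{notcoded}
In $\M$, the family $(P_v)$ is not coded in $V_\alpha$ for any $\alpha<\omega_1$.
\end{lem}
\begin{proof}
Suppose that $\iota\in\M$ is a family of injections $\iota_v:P_v\to V_\alpha^\M$. Let $\dot\iota$ be a name for it with a support $E$. Choose a countable $\beta>\alpha$ such that the component $\beta$ contains no member of $E$, and let $v$ be its root. By Lemma \ref{names} there are $\tau\in\Nm_\alpha$ and $q\in H$ with
$$q\Vdash\dot\iota_v(\dot u_v^0)=\tau.$$
Let $D$ be a common support of $\tau$ and $q$ of height at most $\alpha$.

Let $k\in G$ take the value $1$ on the component $\beta$ and $0$ elsewhere, and put $g=k+k_D$. Then $g\in K_D$ by (\ref{cut}). Also $g\in K_E$, since $g$ vanishes outside the component $\beta$. Finally $g(v)=1$, since $|v|>\alpha$. So $g$ fixes $q$, $\tau$ and $\dot\iota$, and sends $\dot u_v^0$ to $\dot u_v^1$. Therefore
$$q\Vdash\dot\iota_v(\dot u_v^1)=\tau.$$
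Thus $\iota_v(u_v^0)=\iota_v(u_v^1)$, which contradicts injectivity.
\end{proof}

\subsection{Two toposes} \label{sec_toposes}

Let $\E$ be the category of the sets and functions in $V_{\omega_1}^\M$. It is a well-pointed topos, and its limits, quotients and power objects are computed as in $\M$. In particular the functors $\Cnt$, $\Uno$ and $\Tail$ are those of $\M$. Every object of $\E$ is a subset of $V_\alpha^\M$ for some $\alpha<\omega_1$.

Suppose that an object $Z$ of $\E$ admits an injection from $\Cnt(Z)$, $\Uno(Z)$ or $\Tail(Z)$. We apply the results of Section \ref{sec_pairs} inside $\M$. In the first two cases $(P_v)$ is coded in $Z$ by Lemma \ref{codehc}. In the third it is coded in $Z$ by Example \ref{consttail} and Lemma \ref{codetail}. This contradicts Lemma \ref{notcoded}. Together with Lambek's lemma we obtain:

\begin{thm} \label{boolean}
No object $Z$ of the well-pointed topos $\E$ admits a monomorphism from $\Cnt(Z)$, $\Uno(Z)$ or $\Tail(Z)$. None of these three functors has an initial algebra in $\E$. \qed
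\end{thm}

Next let $\F$ be the category of those sheaves on $\Seq$, in the sense of $\M$, that belong to $V_{\omega_1}^\M$. It is a full subcategory of the topos of all sheaves on $\Seq$ in $\M$. It contains the natural numbers object. It is closed under finite limits and power objects, because these constructions raise ranks by a finite amount. So $\F$ is a topos and the inclusion is logical. It is the topos of sheaves on $\Seq$ internal to $\E$.

\begin{thm} \label{main}
The topos $\F$ contains no separated extension algebra. Hence the W-type with reductions of Example \ref{extalg} does not exist in $\F$.
\end{thm}
\begin{proof}
Let $W$ be a separated extension algebra in $\F$. Since the inclusion is logical, it is also one in the topos of all sheaves in $\M$. By Proposition \ref{sheaftail} and Lemma \ref{codetail}, applied in $\M$, the family $(P_v)$ is coded in $\bigcup_sW(C_s)$. This set is contained in $V_\alpha^\M$ for some $\alpha<\omega_1$, contradicting Lemma \ref{notcoded}. The second statement follows by Proposition \ref{separated}.
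\end{proof}

\begin{cor} \label{free}
The free topos with a natural numbers object has no initial extension algebra, and no initial algebra for $\Cnt$, $\Uno$ or $\Tail$.
\end{cor}
\begin{proof}
It has logical functors to $\F$ and to $\E$ that preserve $\N$. An initial extension algebra is separated, and its image in $\F$ would be separated too. For the three functors, the isomorphism of Lambek's lemma would be carried to one in $\E$.
\end{proof}

\begin{rem}
Since $\omega_1$ is regular in $\M$, the topos $\E$ has all countable limits and colimits from the point of view of $\M$. Regularity also gives $\HC\subseteq V_{\omega_1}$ in $\M$, by $\in$-induction. So the bound in Lemma \ref{notcoded} is optimal. The proofs of both theorems remain valid if $V_{\omega_1}^\M$ is replaced by $V_\lambda^\M$ for any countable limit ordinal $\lambda>\omega$.
\end{rem}

\subsection{IZF -- iteration along all ordinals} \label{sec_izf}

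In the toposes above the iteration that should produce an initial algebra runs out of room. To treat set theories with Collection, we make it continue through all the ordinals. Consider the following statement, which strengthens the assertion that all limit ordinals have cofinality $\omega$.
\begin{enumerate}
\item[(TC)] For every ordinal $\gamma$ there is a function assigning to each limit ordinal $\delta<\gamma$ a nonempty set $t_\delta$ of sequences $\N\to\delta$, such that each $f\in t_\delta$ is unbounded in $\delta$, and $f=^*f'$ for all $f,f'\in t_\delta$.
\end{enumerate}

\begin{lem} \label{notail}
ZF $+$ (TC) proves that there is no tail system.
\end{lem}
\begin{proof}
Let $(Z_s)$ be a tail system. By Hartogs' theorem there is an ordinal $\gamma$ that does not inject into $Z_{\langle\rangle}$. Take sets $t_\delta$ as in (TC), and let $t_{\beta+1}$ contain just the constant sequence with value $\beta$. For $0<\delta<\gamma$, $f\in t_\delta$ and every $m$ we then have
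\begin{equation} \label{recover}
\delta=\sup_{i\ge m}\,(f(i)+1).
\end{equation}
By recursion on $\delta<\gamma$ define $x_s(\delta)\in Z_s$, simultaneously for all $s$. Put $x_s(0)=0_s$, and for $\delta>0$ put
$$x_s(\delta)=c_s\bigl((x_{si}(f(i)))_{i\in\N}\bigr), \qquad\text{where } f\in t_\delta.$$
By (T1) this is independent of $f$.

We show by induction on $\delta$ that $x_s(\delta)=x_s(\delta')$ implies $\delta=\delta'$, for all $s$ and $\delta'$. If either ordinal is $0$, this follows from (T2). Otherwise take $f\in t_\delta$ and $f'\in t_{\delta'}$. By (T1) and the induction hypothesis $f=^*f'$, so $\delta=\delta'$ by (\ref{recover}). Thus $x_{\langle\rangle}$ injects $\gamma$ into $Z_{\langle\rangle}$, a contradiction.
\end{proof}

Gitik \cite{Gi} constructs a model of ZF as a symmetric extension of a model of ZFC with a proper class of strongly compact cardinals. We use the following features of his construction.
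\begin{enumerate}[label=(G\arabic*)]
\item For each uncountable regular cardinal $\kappa$ of the ground model, the generic filter gives an injective sequence $r_\kappa:\N\to\kappa$ with unbounded range.
\item An element $\pi$ of the symmetry group is given by permutations $\pi_\kappa$ of these cardinals, each moving only finitely many ordinals. It acts by applying $\pi_\kappa$ to the values that conditions assign to $r_\kappa$.
\item The model consists of the values of hereditarily symmetric names. A name is symmetric if there is a finite set of cardinals such that the name is fixed by every $\pi$ with $\pi_\kappa=\mathrm{id}$ for all $\kappa$ in that set.
\end{enumerate}

\begin{lem} \label{gitik}
Gitik's model satisfies (TC).
\end{lem}
\begin{proof}
Given $\gamma$, choose in the ground model an increasing cofinal map $d_\delta:\mathrm{cf}(\delta)\to\delta$ for each limit $\delta<\gamma$. If $\mathrm{cf}(\delta)=\omega$ there, put $t_\delta=\{d_\delta\}$. Otherwise let $\kappa=\mathrm{cf}(\delta)$ and put
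$$t_\delta=\{d_\delta\circ\sigma\circ r_\kappa : \sigma\text{ is a permutation of $\kappa$ moving finitely many ordinals}\}.$$
By (G1) these sequences are unbounded in $\delta$, and any two of them differ in only finitely many places. Each has a canonical name which is fixed whenever $\pi_\kappa=\mathrm{id}$. By (G2) an arbitrary $\pi$ permutes these names among themselves. So the canonical name of $t_\delta$ is fixed by every $\pi$, and so is that of the function $\delta\mapsto t_\delta$. By (G3) this function belongs to the model.
\end{proof}

Here IZF is intuitionistic set theory with Collection, full Separation and Power Set. We use the theorem, provable in ZF, that the Heyting-valued universe over the open sets of a space satisfies IZF \cite{Gr}. The elements of a set in that universe form a sheaf, and bounded formulas about them are interpreted as in the topos of sheaves \cite{Fo}.

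\begin{thm} \label{izf}
Assume that ZFC is consistent with a proper class of strongly compact cardinals. Then ZF does not prove that the topos of sheaves on $\Seq$ has an initial extension algebra, and IZF does not prove that there is an initial extension algebra.
\end{thm}
\begin{proof}
Work in Gitik's model. By Proposition \ref{sheaftail} and Lemmas \ref{notail} and \ref{gitik}, there is no separated extension algebra in sheaves on $\Seq$. By Proposition \ref{separated} there is no initial one.

Suppose IZF proves that there is an initial extension algebra. By Proposition \ref{separated} it proves that there is a separated one. In the Heyting-valued universe over $\Seq$, some name is then a separated extension algebra over a nonempty open set, and hence over a cone. Its elements form a separated extension algebra in sheaves on that cone. The cone is homeomorphic to $\Seq$, so this is a contradiction.
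\end{proof}

\section{Applications and limitations} \label{sec_appl}

For $p\in\Omega$ let $m_p:p+p\to 1+p$ be the sum of the inclusion $p\to 1$ and the identity of $p$. This is an internal family of monomorphisms. A \emph{choice of extensions} on an object $Z$ is a family of sections of the restriction maps $Z^{1+p}\to Z^{p+p}$, which is the same as an operation $e$ as in Example \ref{extalg}. An algebraic small object argument for the family, in the sense of \cite{Ga,Sw1}, would factor $2\to 1$ through the free object on $2$ with a choice of extensions. That object is the initial extension algebra. Theorem \ref{main} therefore gives:

\begin{cor}
In $\F$, the forgetful functor from objects with a choice of extensions along the monomorphisms $m_p$ has no left adjoint. \qed
\end{cor}

In a Boolean topos all reductions are decidable, so all W-types with reductions exist by Swan's construction \cite{Sw1}. This applies to $\E$, and $\F$ is a topos of internal sheaves in $\E$. Hence:

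\begin{cor}
The toposes that have all W-types with reductions are not closed under taking sheaves on an internal topological space. \qed
\end{cor}

The results also apply to type theories that can be interpreted in every topos, such as extensional type theory without universes but with W-types, effective quotients and an impredicative type of propositions. In such a theory one cannot define hereditarily countable sets, unordered trees, or the type of Example \ref{extalg}, with their universal properties. The contrast with the setoids of \cite{PW} is instructive. A sequence in the setoid of iterative sets is by definition a sequence of trees, so presentations are always at hand. The sets $u_v^\varepsilon$ show what can happen when only the equivalence classes are.

Theorems \ref{boolean} and \ref{main} say nothing about toposes with a universe that permits iterating the power object along all W-types. Theorem \ref{izf} does allow iteration along all ordinals, but it rests on large cardinals. We do not know whether that hypothesis can be removed from the statement about IZF.

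\end{document}
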